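# Compact Perturbations of Toeplitz Operators Associated with Spherical Isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a commuting family of spherical isometries. We show that the Toeplitz projection, the exact sequence and the commutant lifting theorem obtained by Prunaru for $\mathcal F$ remain valid modulo compact operators. The distance from an operator $X$ to the compact perturbations of Toeplitz operators lies between $\frac12\delta(X)$ and $2\delta(X)$. Here $\delta(X)$ is the supremum of the essential norms of $X-\sum_jS_j^*XS_j$ over the spherical isometries $\{S_j\}$ in the weak\*-closed algebra generated by $\mathcal F$. Both constants are optimal. For finite tuples on a separable space it suffices to test with isometries. This answers two questions recorded by Didas, Eschmeier and Schillo, and extends theorems of Xia and Davidson to all smooth strictly pseudoconvex and all bounded symmetric domains.

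*2020 Mathematics Subject Classification*: Primary 47B35, 47L80; Secondary 47B20, 47B47.

*Key words and phrases*: spherical isometry; Toeplitz projection; inner function; essential commutant; Calkin algebra.

## 1. Introduction

Commuting operators $S=\{T_j\}_{j\in J}$ on a Hilbert space $\mathcal H$ form a spherical isometry when $\sum_jT_j^*T_j=1$ in the weak operator topology. Given a commuting family $\mathcal F$ of spherical isometries, the space $\mathcal T(\mathcal F)$ of Toeplitz operators consists of the common fixed points of the maps
$$\phi_S(X)=\sum_{j\in J}T_j^*XT_j,\qquad S\in\mathcal F .$$
The main theorem of Prunaru's paper [Pr07] provides a completely positive projection $\Phi$ onto $\mathcal T(\mathcal F)$. It identifies this space with the commutant of the minimal normal extension of $\mathcal F$, and it lifts the commutant of $\mathcal F$.

The purpose of this paper is to obtain these conclusions when the equations hold only modulo compact operators. The members of $\mathcal F$ no longer suffice as tests. For the unilateral shift $T$, for instance, $T^*XT-X$ is compact whenever $X$ is diagonal with slowly oscillating entries. We therefore let $S$ range over all spherical isometries in the weak\*-closed unital algebra generated by $\mathcal F$. With no assumption on $\mathcal F$ or $\mathcal H$, we prove (Theorem 2.9) that
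$$\tfrac12\sup_S\|X-\phi_S(X)\|_e\le \operatorname{dist}\big(X,\mathcal T(\mathcal F)+\mathcal K(\mathcal H)\big)\le 2\sup_S\|X-\phi_S(X)\|_e ,$$
where $\mathcal K(\mathcal H)$ is the ideal of compact operators and $\|\cdot\|_e$ is the essential norm. Neither constant can be improved. An exact sequence in the Calkin algebra and an essential commutant lifting theorem follow. If the members of $\mathcal F$ are finite and $\mathcal H$ is separable, the same inequalities hold with $S$ ranging over single isometries. For infinite tuples this last statement is false.

The theorem settles two questions stated as open in [DES17]. Xia [Xi09], solving a problem of Douglas, proved that an operator $X$ on the Hardy space of the disc is a compact perturbation of a Toeplitz operator if $T_\theta^*XT_\theta-X$ is compact for every inner function $\theta$. The first question is whether this holds in higher dimensions. The second is whether essential normality can be removed from the Eschmeier–Everard description [EE15] of the essential commutant of the analytic Toeplitz operators. Both answers are affirmative, as we explain in Section 3.

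## 2. Spherical isometries and their essentially Toeplitz operators

We shall use two known results. The first is contained in Lemma 2.7 and Theorem 2.9 of [Pr07] and their proofs.

**Theorem 2.1.** *A commuting family $\mathcal F$ of spherical isometries on $\mathcal H$ has a minimal normal extension $\widehat{\mathcal F}$ on a space $\widehat{\mathcal H}\supset\mathcal H$, which again consists of spherical isometries. Let $\mathcal M$ be the abelian von Neumann algebra generated by $\widehat{\mathcal F}$, let $P$ be the projection onto $\mathcal H$, and put $\rho(Y)=PY|_{\mathcal H}$.*

1. *The map $\rho$ is a complete isometry of $\mathcal M'$ onto $\mathcal T(\mathcal F)$.*
2. *An invariant mean on the semigroup generated by $\{\phi_S:S\in\mathcal F\}$ gives a unital completely positive projection $\Phi$ of $\mathcal B(\mathcal H)$ onto $\mathcal T(\mathcal F)$. In particular, $\Phi(X)$ lies in the weakly closed convex hull of the orbit of $X$ under this semigroup.*
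3. *The map $\pi=\rho^{-1}\circ\Phi$ is a $*$-homomorphism of $C^*(\mathcal T(\mathcal F))$ onto $\mathcal M'$.*

The second is a consequence of Aleksandrov's work [Al84]; see Corollary 2.5 in [DE11].

**Theorem 2.2.** *Let $\mu$ be a Borel probability measure on the unit sphere of $\mathbb C^n$. The unimodular functions in the weak\* closure of the analytic polynomials generate $L^\infty(\mu)$ as a von Neumann algebra.*

We keep the notation of Theorem 2.1 throughout this section, and write $|a|^2=a^*a$ for $a\in\mathcal M$.

**Definition 2.3.** Let $\mathcal A\subset\mathcal M$ be the weak\*-closed unital algebra generated by $\widehat{\mathcal F}$. Its elements leave $\mathcal H$ invariant, and $\rho$ identifies it with the weak\*-closed unital algebra generated by $\mathcal F$. Let $\Sigma$ consist of all families $S=\{s_j\}_{j\in J}$ in $\mathcal A$ with $\sum_j|s_j|^2=1$. Let $\mathcal I\subset\Sigma$ consist of those with a single entry, that is, of the $\theta\in\mathcal A$ with $|\theta|=1$. For $X\in\mathcal B(\mathcal H)$ put
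$$\langle\phi_S(X)h,k\rangle=\sum_j\langle Xs_jh,s_jk\rangle\qquad(h,k\in\mathcal H),$$
$$\delta(X)=\sup_{S\in\Sigma}\|X-\phi_S(X)\|_e,\qquad \delta_1(X)=\sup_{\theta\in\mathcal I}\|X-\phi_\theta(X)\|_e .$$

Both $\Sigma$ and $\mathcal I$ are closed under the product $SR=\{s_jr_l\}_{j,l}$, and $\phi_{SR}=\phi_S\phi_R$.

**Lemma 2.4.** *For $S\in\Sigma$, the unital completely positive map $\phi_S$ fixes every element of $\mathcal T(\mathcal F)$ and maps $\mathcal K(\mathcal H)$ into itself.*

*Proof.* For $Y\in\mathcal M'$ we have $\sum_j\langle Ys_jh,s_jk\rangle=\langle Yh,k\rangle$, so $\phi_S$ fixes $\rho(Y)$. If $Q$ is the projection onto the span of a unit vector $x$, then $\phi_S(Q)$ has trace $\sum_j\|Ps_j^*x\|^2\le\sum_j\|s_jx\|^2=1$. Such projections span a dense subspace of $\mathcal K(\mathcal H)$. ∎

Until the end of Proposition 2.8, $\mathcal G$ denotes either $\Sigma$ or $\mathcal I$. When $\mathcal G=\mathcal I$ we assume that $\mathcal M$ has a faithful normal state, and we identify $\mathcal M$ with $L^\infty(m)$ for a probability measure $m$. We fix $W\in\mathcal B(\mathcal H)$ such that
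$$0\ \text{ lies in the weakly closed convex hull of }\{\phi_S(W):S\in\mathcal G\},\tag{2.1}$$
and we put
$$\beta=\inf\big\{\|Z\|:Z\in\operatorname{conv}\{\phi_S(W):S\in\mathcal G\}\big\}.$$
Let $\mathcal C\subset\mathcal M$ be the $C^*$-algebra generated by the entries of the members of $\mathcal G$. The first step is to localize $W$ at a character of $\mathcal C$.

**Lemma 2.5.** *Suppose $\beta>0$. There are a character $\chi$ of $\mathcal C$ and a net of pairs of unit vectors $h_\nu,k_\nu\in\mathcal H$ such that $\langle Wh_\nu,k_\nu\rangle$ is real, $\liminf_\nu\langle Wh_\nu,k_\nu\rangle\ge\beta$, and*
$$\|(a-\chi(a))h_\nu\|+\|(a-\chi(a))k_\nu\|\to0\qquad(a\in\mathcal C).$$

*Proof.* Let $s$ be an entry of $S\in\mathcal G$ and let $c\in\{\pm1,\pm i\}$. Form the family $R$ consisting of $(1+cs)/2$, $(1-cs)/2$, and the remaining entries of $S$ divided by $\sqrt2$. Then $R\in\Sigma$ and $\phi_R=(\mathrm{id}+\phi_S)/2$. Call $t=|1+cs|^2/4$, the squared modulus of the first entry of $R$, a test element. Since $s=\sum_c\bar c\,|1+cs|^2/4$, the test elements generate $\mathcal C$.

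Fix test elements $t_1,\dots,t_d$, with families $R_1,\dots,R_d$, and fix $0<\varepsilon<\beta/2$. Let $S=\{s_j\}=R_1^N\cdots R_d^N$. The map $\phi_S$ is a convex combination of maps coming from $\mathcal G$. Hence there are unit vectors $h,k$ with
$$\sum_j|\langle Ws_jh,s_jk\rangle|>\beta-\varepsilon .$$
Let $c_{ij}$ be the proportion of the $N$ factors $R_i$ from which $s_j$ takes the first entry. Bernstein's identity gives
$$\sum_j(t_i-c_{ij})^2|s_j|^2=\sum_{l=0}^N\binom Nl\Big(t_i-\frac lN\Big)^2t_i^l(1-t_i)^{N-l}=\frac{t_i(1-t_i)}N\le\frac1{4N}.$$

Call $j$ bad for $h$ if $\sum_i\|(t_i-c_{ij})s_jh\|^2>\varepsilon^2\|s_jh\|^2$, and similarly for $k$. The sum of $\|s_jh\|^2$ over the indices bad for $h$ is at most $d/(4N\varepsilon^2)$, and likewise for $k$. By the Cauchy–Schwarz inequality, the bad indices contribute at most $\|W\|\varepsilon^{-1}\sqrt{d/N}$ to $\sum_j|\langle Ws_jh,s_jk\rangle|$. Take $N$ so large that this is less than $\varepsilon$. Since $\sum_j\|s_jh\|\|s_jk\|\le1$, some index $j$ which is bad for neither vector satisfies
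$$|\langle Ws_jh,s_jk\rangle|>(\beta-2\varepsilon)\|s_jh\|\|s_jk\| .$$
After normalizing and adjusting a phase, we have unit vectors $h',k'$ and numbers $c_i\in[0,1]$ with
$$\langle Wh',k'\rangle>\beta-2\varepsilon,\qquad\|(t_i-c_i)h'\|\le\varepsilon,\qquad \|(t_i-c_i)k'\|\le\varepsilon .$$

These pairs form a net indexed by $\varepsilon$ and the finite sets of test elements. Pass to a subnet along which the number attached to each test element converges. Consider the elements $a\in\mathcal C$ for which the limit relation in the lemma holds with some scalar $\chi(a)$. They form a closed unital subalgebra on which $\chi$ is linear and multiplicative. This subalgebra contains the test elements, which are selfadjoint, so it equals $\mathcal C$. ∎

**Lemma 2.6.** *Suppose $\beta>0$, and let $\chi$ be as in Lemma 2.5.*

1. *If $\mathcal G=\Sigma$, then for each $\varepsilon>0$ there is $R=\{r_j\}\in\Sigma$ with $\sum_j|\chi(r_j)|^2<\varepsilon^2$.*
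2. *If $\mathcal G=\mathcal I$, then there is $u\in\mathcal I$ with $\chi(u)=1$ and $\operatorname{Ker}(1-u)=0$.*

*Proof.* Every projection $p\in\mathcal A$ belongs to $\mathcal C$, because $1-2p\in\mathcal I$. For a contraction $w\in\mathcal A$, the projection $e(w)$ onto $\operatorname{Ker}(1-w)$ belongs to $\mathcal A$, being the strong limit of the powers of $(1+w)/2$.

Choose a maximal orthogonal family $\{p_i\}$ of nonzero projections in $\mathcal A$ with $\chi(p_i)=0$. Put $q=1-\sum_ip_i\in\mathcal A$.

Suppose first that $q=0$. For (1), take $R=\{p_i\}$. For (2), the family is countable because $\mathcal M$ has a faithful normal state, and it is infinite because $\chi(1)=1$. Take $u=\sum_{n\ge1}e^{i/n}p_n$. Then $1-u$ is injective, and $\chi(u)=1$ since $\|(u-1)(1-p_1-\dots-p_n)\|\le1/n$.

Now suppose that $q\ne0$. By maximality, $\chi(p)=1$ for every nonzero projection $p\le q$ in $\mathcal A$. Hence $\chi(q)=1$, and $q$ is minimal among the nonzero projections of $\mathcal A$. We claim that
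$$s_jq\ne\chi(s_j)q\quad\text{for some }S=\{s_j\}\in\mathcal G\text{ and some }j.\tag{2.2}$$
Otherwise $\langle\phi_S(W)h,k\rangle=\langle Wh,k\rangle$ for all $h,k\in q\mathcal H$ and all $S\in\mathcal G$. By (2.1), these numbers would vanish. Since $(1-q)h_\nu\to0$ and $(1-q)k_\nu\to0$, this contradicts $\beta>0$. Fix $S$ as in (2.2).

In case (2), $S$ is a single element $s$, which we multiply by a unimodular scalar so that $\chi(s)=1$. By (2.2), $q\not\le e(s)$, so $e(s)q=0$. Then $u=sq-(1-q)$ has the required properties.

In case (1), put $\lambda_j=\chi(s_j)$, so that $\sum_j|\lambda_j|^2\le1$. If the inequality is strict, take $R=S^N$ with $N$ large. Otherwise put
$$w=\sum_j\bar\lambda_js_j,\qquad s_j'=s_j-\lambda_jw,\qquad v=\frac{1+w}2 .$$
The series converges in norm, and
$$\chi(w)=1,\qquad\chi(s_j')=0,\qquad\sum_j|s_j'|^2=1-|w|^2 .$$
If $q\le e(w)$, then $s_j'q=0$ for all $j$, contrary to (2.2). Thus $e(w)q=0$, and so $\chi(e(w))=0$. Let $R$ consist of $e(w)$ and all the elements
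$$v^n(1-w)/2,\qquad v^ns_j'/\sqrt2\qquad(n\ge0,\ j\in J).$$
The squared moduli of the entries add up to $e(w)+\sum_{n\ge0}|v|^{2n}(1-|v|^2)=1$, and $\chi$ vanishes on each entry. ∎

The next lemma produces an inner function that imitates a given one where $v$ is close to $1$, and is close to $1$ in mean where $v$ is close to $-1$.

**Lemma 2.7.** *Suppose $\mathcal M=L^\infty(m)$. Let $v,\psi\in\mathcal I$, and let $\mu$ be a positive normal functional on $\mathcal M$. There are $\theta\in\mathcal I$ and $c\in\mathbb T$ such that*
$$|\theta-c\psi|\le3|1-v|,\qquad\mu(|1-\theta|^2)\le\mu(1+\operatorname{Re}v).$$

*Proof.* Put $b=(1-v)/2$, so that $b=-v\bar b$. For $|\zeta|<1$ define
$$\theta_\zeta=\frac{b+\zeta v\psi}{1-\zeta b\psi}=v\,\frac{\zeta\psi-\bar b}{1-b\zeta\psi}.$$
The first expression shows that $\theta_\zeta\in\mathcal A$. At points where $v=-1$, we have $\theta_\zeta=1$ for all $\zeta$. At the other points $|b|<1$, and $\zeta\mapsto\theta_\zeta$ is an automorphism of the unit disc. So for every $c\in\mathbb T$ the bounded pointwise limit $\theta_c=\lim_{r\uparrow1}\theta_{rc}$ exists and belongs to $\mathcal I$.

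The mean of $\theta_c$ over $c\in\mathbb T$ is $\theta_0=b$. The mean of $|1-\theta_c|^2$ is therefore $2-2\operatorname{Re}b=1+\operatorname{Re}v$. By Fubini's theorem, $\theta=\theta_c$ satisfies the second inequality for some $c$. Where $|b|<1/3$ we have
$$|\theta-c\psi|=\left|\frac{b(1-c\psi)^2}{1-bc\psi}\right|\le6|b| ,$$
and elsewhere $|\theta-c\psi|\le2\le6|b|$. ∎

**Proposition 2.8.** *If $W$ satisfies (2.1), then $\beta\le\sup_{S\in\mathcal G}\|W-\phi_S(W)\|_e$.*

*Proof.* We may assume $\beta>0$. Let $\chi,h_\nu,k_\nu$ be as in Lemma 2.5.

*The case $\mathcal G=\Sigma$.* Fix $\varepsilon>0$ and take $R=\{r_j\}_{j\in J}$ as in Lemma 2.6(1). For every finite set $F\subset J$ we have $\lim_\nu\sum_{j\in F}\|r_jh_\nu\|^2<\varepsilon^2$, and likewise for $k_\nu$. We can therefore choose inductively pairs $h_n,k_n$ from the net, and pairwise disjoint finite sets $J_n\subset J$, such that
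$$\langle Wh_n,k_n\rangle>\beta-\varepsilon,\qquad\sum_{j\notin J_n}\|r_jh_n\|^2<\varepsilon^2,\qquad\sum_{j\notin J_n}\|r_jk_n\|^2<\varepsilon^2 .$$
By (2.1), there are $S_n\in\Sigma$ with
$$\operatorname{Re}\sum_{j\in J_n}\langle\phi_{S_n}(W)r_jh_n,r_jk_n\rangle<\varepsilon .$$

Form $S\in\Sigma$ from $R$ by replacing $r_j$ with the family $r_jS_n$, for all $n$ and all $j\in J_n$. Then
$$\langle\phi_S(W)h,k\rangle=\sum_j\langle W_jr_jh,r_jk\rangle,$$
where $W_j=\phi_{S_n}(W)$ for $j\in J_n$, and $W_j=W$ for the indices lying in no $J_n$. Since $\|W_j\|\le\|W\|$, we get
$$\operatorname{Re}\langle\phi_S(W)h_n,k_n\rangle\le\varepsilon+\varepsilon^2\|W\|\qquad\text{for all }n.$$

Let $V:\mathcal H\to\ell^2(J,\mathcal H)$ be the isometry $Vh=(r_jh)_j$, and let $Q_n$ be the projection onto the coordinates in $J_n$. The vectors $V^*Q_nVh_n$ have norm at most one, tend weakly to zero, and lie within $\varepsilon$ of $h_n$. Consequently
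$$\|W-\phi_S(W)\|_e\ge\beta-2\varepsilon-(\varepsilon^2+2\varepsilon)\|W\| .$$
As $\varepsilon$ is arbitrary, this case is proved.

*The case $\mathcal G=\mathcal I$.* Take $u$ as in Lemma 2.6(2). For $0<r<1$ put $v_r=(u-r)(1-ru)^{-1}\in\mathcal I$. Then $\chi(v_r)=1$, and $v_r\to-1$ almost everywhere as $r\to1$.

We construct inductively $\theta_n\in\mathcal I$ and unit vectors $h_n,k_n$. Write $\Theta_0=1$ and $\Theta_n=\theta_1\cdots\theta_n$. At step $n$, put
$$\mu_n(a)=\int a\,dm+\sum_{l<n}\big(\langle ah_l,h_l\rangle+\langle ak_l,k_l\rangle\big).$$
First choose $v=v_r$ with $\mu_n(1+\operatorname{Re}v)<4^{-n}$. Next choose $h_n,k_n$ from the net so that $\langle Wh_n,k_n\rangle>\beta-2^{-n}$ and
$$\|(1-u)h_n\|,\quad\|(1-v)h_n\|,\quad\|(1-v)k_n\|<2^{-n}.$$
Then use (2.1) to choose $\psi_n\in\mathcal I$ with
$$\operatorname{Re}\langle W\psi_n\Theta_{n-1}h_n,\psi_n\Theta_{n-1}k_n\rangle<2^{-n}.\tag{2.3}$$
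Finally, apply Lemma 2.7 to $v,\psi_n,\mu_n$ to obtain $\theta_n$ and $c_n$.

Since $\|1-\theta_n\|_{L^2(m)}<2^{-n}$, the products $\Theta_n$ converge almost everywhere, hence strongly, to some $\Theta\in\mathcal I$. Moreover,
$$\|(\Theta-c_n\psi_n\Theta_{n-1})h_n\|\le\sum_{l>n}\|(1-\theta_l)h_n\|+3\|(1-v)h_n\|\le4\cdot2^{-n},$$
with $v$ the element chosen at step $n$. The same estimate holds for $k_n$. By (2.3), $\limsup_n\operatorname{Re}\langle\phi_\Theta(W)h_n,k_n\rangle\le0$.

The sequence $h_n$ tends weakly to zero, because $(1-u)h_n\to0$ and $(1-u)^*$ has dense range. Therefore $\|W-\phi_\Theta(W)\|_e\ge\beta$. ∎

We can now prove our main result.

**Theorem 2.9.** *Let $\mathcal F$ be any commuting family of spherical isometries on a Hilbert space $\mathcal H$. For $X\in\mathcal B(\mathcal H)$ put $d(X)=\operatorname{dist}(X,\mathcal T(\mathcal F)+\mathcal K(\mathcal H))$.*

**(1)** *For every $X\in\mathcal B(\mathcal H)$,*
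$$\tfrac12\delta(X)\le d(X)\le\|X-\Phi(X)\|_e\le2\delta(X).$$
*In particular, $X$ is a compact perturbation of a Toeplitz operator if and only if $X-\phi_S(X)$ is compact for every $S\in\Sigma$.*

**(2)** *Let $\mathcal E$ be the space of common fixed points of the maps induced on the Calkin algebra by $\phi_S$, $S\in\Sigma$. Then $\Phi$ induces a completely positive projection of the Calkin algebra onto $\mathcal E$, and $\pi$ induces a short exact sequence*
$$0\to\operatorname{Ker}\dot\pi\hookrightarrow C^*(\mathcal E)\xrightarrow{\ \dot\pi\ }\mathcal M'/\big(\mathcal M'\cap\mathcal K(\widehat{\mathcal H})\big)\to0 .$$
*The map induced by $\rho$ is a completely isometric cross section with range $\mathcal E$.*

**(3)** *For $X\in\mathcal B(\mathcal H)$ the following are equivalent.*

- **(3a)** *$\delta(X)=\delta(X^*X)=0$.*
- **(3b)** *$X=\rho(Y)+K$, where $Y\in\mathcal M'$ and both $K$ and $(1-P)YP$ are compact.*
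- **(3c)** *For every $\{s_j\}_{j\in J}\in\Sigma$, the operator $h\mapsto(Xs_jh-s_jXh)_j$ from $\mathcal H$ to $\ell^2(J,\mathcal H)$ is compact.*

**(4)** *Suppose that every member of $\mathcal F$ is finite and that $\mathcal M$ has a faithful normal state, as it does when $\mathcal H$ is separable. Then*
$$\tfrac12\delta_1(X)\le d(X)\le2\delta_1(X)\qquad(X\in\mathcal B(\mathcal H)).$$
*Moreover, the essential commutants of $\rho(\mathcal A)$ and of $\rho(\mathcal I)$ both consist exactly of the operators described in (3).*

*Proof.* The inequality $\delta(X)\le2d(X)$ follows from Lemma 2.4, and $d(X)\le\|X-\Phi(X)\|_e$ is clear. Put $W=X-\Phi(X)$. Since $\Phi(W)=0$, condition (2.1) holds with $\mathcal G=\Sigma$. Also $W-\phi_S(W)=X-\phi_S(X)$ for all $S\in\Sigma$. By Proposition 2.8, for each $\varepsilon>0$ some convex combination $Z$ of the operators $\phi_S(W)$ has $\|Z\|\le\delta(X)+\varepsilon$. Hence
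$$\|W\|_e\le\|W-Z\|_e+\|Z\|\le2\delta(X)+\varepsilon .$$
This proves (1).

If $K$ is compact, then $\delta(K)=0$, so $\Phi(K)$ is compact by (1). Thus $\Phi$ passes to the Calkin algebra. Its range there is the image of $\mathcal T(\mathcal F)$, which equals $\mathcal E$ by (1).

Let $\mathcal J=\{Y\in\mathcal M':\rho(Y)\text{ is compact}\}$. Since $\rho(Y_1Y_2)=\Phi(\rho(Y_1)\rho(Y_2))$, this is a closed ideal of $\mathcal M'$. We claim that $\mathcal J=\mathcal M'\cap\mathcal K(\widehat{\mathcal H})$. A closed ideal of a von Neumann algebra is the closed span of its projections, so it suffices to show that each projection $p\in\mathcal J$ has finite rank.

The operator $pP$ is compact. An infinite orthogonal sequence of nonzero projections $p_n\le p$ in $\mathcal M'$ would give $\|\rho(p_n)\|=\|p_npP\|^2\to0$, although $\rho$ is isometric. So $p\mathcal M'p$ is finite dimensional. Its subalgebra $\mathcal Mp$ is then spanned by finitely many minimal projections $q_i$, and $p\mathcal M'p=\bigoplus_i\mathcal B(q_i\widehat{\mathcal H})$. Hence $p$ has finite rank, and the claim follows.

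Since $\rho\circ\pi=\Phi$, the homomorphism $\pi$ maps the compact elements of $C^*(\mathcal T(\mathcal F))$ into $\mathcal J$. It therefore induces a surjective $*$-homomorphism $\dot\pi:C^*(\mathcal E)\to\mathcal M'/\mathcal J$. The map induced by $\rho$ is a completely contractive right inverse of $\dot\pi$, so it is completely isometric. This proves (2).

Assume (3a). By (1), $X=\rho(Y)+K$ with $Y\in\mathcal M'$ and $K$ compact. The operator
$$Z=\rho(Y^*Y)-\rho(Y)^*\rho(Y)=PY^*(1-P)Y|_{\mathcal H}$$
satisfies $\delta(Z)=\delta(X^*X)=0$ and $\Phi(Z)=\rho(\pi(Z))=0$. By (1) it is compact, which gives (3b).

Assume (3b). For $a\in\mathcal A$ and $h\in\mathcal H$ we have
$$\rho(Y)ah-a\rho(Y)h=Pa(1-P)Yh.\tag{2.4}$$
The column $(Ps_j)_j$ is a contraction, so $\rho(Y)$ satisfies (3c). The columns $C=(s_jK)_j$ and $C=(K\rho(s_j))_j$ are compact as well, since $C^*C$ equals $K^*K$ and $\phi_S(K^*K)$ respectively. Thus (3c) holds.

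Assume (3c), and let $V$ be the isometry $h\mapsto(s_jh)_j$. Then $(X\otimes1)V-VX$ is compact. So $\phi_S(X)=V^*(X\otimes1)V$ and $\phi_S(X^*X)=V^*(X^*X\otimes1)V$ are compact perturbations of $X$ and $X^*X$. This gives (3a) and proves (3).

We turn to (4). If $\mathcal H$ is separable, composing $\rho$ with a faithful normal state of $\mathcal B(\mathcal H)$ gives a faithful normal state of $\mathcal M$. Given such a state, each finite tuple in $\widehat{\mathcal F}$ generates a copy of $L^\infty(\mu)$, where $\mu$ is its distribution on the unit sphere. By Theorem 2.2, $\mathcal I$ generates $\mathcal M$.

Hence $\rho(\mathcal I)$ is a commuting family of isometries with minimal normal extension $\mathcal I$. Theorem 2.1, applied to this family, gives a projection $\Phi_1$ onto $\rho(\mathcal M')=\mathcal T(\mathcal F)$ such that $W=X-\Phi_1(X)$ satisfies (2.1) with $\mathcal G=\mathcal I$. The proof of (1) now yields the inequalities for $\delta_1$.

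By (2.4), every operator as in (3b) essentially commutes with $\rho(\mathcal A)$. Conversely, if $X$ essentially commutes with $\rho(\mathcal I)$, then $\delta_1(X)=\delta_1(X^*X)=0$. So $d(X)=d(X^*X)=0$, and (3a) holds. ∎

The first example shows that the constants $\frac12$ and $2$ in (1) and (4) are optimal, even when $\mathcal F$ is a single unitary operator.

**Example 2.10.** Let $U=1\oplus(-1)$ on $\ell^2\oplus\ell^2$, and let $X$ interchange the summands. Then $\delta_1(X)=\delta(X)=2$ and $d(X)\le1$. So the constant $\frac12$ is attained.

For the constant $2$, let $E_n$ be the conditional expectation on $L^2(\mathbb T)$ given by the $2^n$ dyadic arcs. For $n\ge1$, the operator $Z_n=E_0+E_n$ has an integral kernel bounded by $2^{n+1}$.

Choose $64^n$ anticommuting selfadjoint unitaries $\gamma_l$ on a finite dimensional space $\mathcal V_n$. Let $\gamma$ be the function on $\mathbb T$ equal to $\gamma_l$ on the $l$-th of $64^n$ equal arcs. Since $(\sum c_l\gamma_l)^2=\sum c_l^2$ for real $c_l$, we have
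$$\Big\|\int f\gamma\Big\|\le2\cdot8^{-n}\|f\|_\infty\qquad(f\in L^\infty(\mathbb T)).\tag{2.5}$$
Put $p_\pm=(1\pm\gamma)/2$, and let $X_n=2p_+Z_np_-$ act on $L^2(\mathbb T,\mathcal V_n)$. On $\mathcal H=\bigoplus_nL^2(\mathbb T,\mathcal V_n)$ take $\mathcal F=\{M_z\}$ and $X=\bigoplus_nX_n$.

We first show that $\delta(X)\le1$. Fix $S\in\Sigma$. Its entries are scalar functions, so $\phi_S$ also acts on $\mathcal B(L^2(\mathbb T))$. Put $C_n=E_n-\phi_S(E_n)$ and $D_n=C_0+C_n$. Each $C_n$ is a compact selfadjoint contraction, and $C_n\to0$ strongly because $E_n\uparrow1$. Thus $\|C_nC_0\|\to0$, which gives $\limsup\|D_n\|\le1$.

The kernel of $D_n$ is bounded by $2^{n+2}$, so $\|D_n\gamma D_n\|\to0$ by (2.5). The $n$-th block of $X-\phi_S(X)$ is the compact operator $2p_+D_np_-$, and
$$\begin{aligned}\|2p_+D_np_-\|^2&=2\|p_-D_n(1+\gamma)D_np_-\|\\&\le2\|D_np_-D_n\|+2\|D_n\gamma D_n\|\le\|D_n\|^2+3\|D_n\gamma D_n\| .\end{aligned}$$
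Hence $\|X-\phi_S(X)\|_e\le1$.

Next let $\iota:\mathcal V_n\to L^2(\mathbb T,\mathcal V_n)$ be the inclusion of the constants, and let $\tau$ be the normalized trace on $\mathcal B(\mathcal V_n)$. For $B\in\mathcal B(\mathcal H)$ with $n$-th diagonal block $B_n$, put $\omega_n(B)=2\tau(\iota^*p_+B_np_-\iota)$. Then
$$\|\omega_n\|\le2\,\tau(\iota^*p_+\iota)^{1/2}\,\tau(\iota^*p_-\iota)^{1/2}\le1,$$
and $\omega_n(K)\to0$ for compact $K$. If $B\in\mathcal T(\mathcal F)=\{M_z\}'$, then $B_n$ is multiplication by a matrix function, so $\omega_n(B)=0$ because $p_-p_+=0$.

Finally, $\iota^*Z_n\iota=2$, and $\|Z_n\gamma\iota\|\to0$ by (2.5). Therefore
$$\omega_n(X)=\tau\big(\iota^*(1+\gamma)Z_n(1-\gamma)\iota\big)\to2 .$$
So $d(X)\ge2$. By Theorem 2.9, $d(X)=2$ and $\delta(X)=\delta_1(X)=1$.

The second example shows that both assertions of (4) fail for infinite tuples, even on a separable space.

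**Example 2.11.** Let $\sigma_d$ be normalized surface measure on the unit sphere of $\mathbb C^d\subset\ell^2$. For $n\ge1$, split $z\in\ell^2$ into consecutive blocks $z^1,z^2,\dots$, where $z^k$ has length $4^{n+k}$. Let $m_n$ be the product of the normalized surface measures on the spheres $\|z^k\|^2=2^{-k}$. All these measures live on the unit sphere of $\ell^2$. So the coordinate multiplications form a spherical isometry $S$ on
$$\mathcal H=\bigoplus_dH^2(\sigma_d)\oplus\bigoplus_nH^2(m_n),$$
where $H^2$ denotes the closure of the polynomials. Take $\mathcal F=\{S\}$.

Let $Q_n$ be the projection onto the constants in $H^2(m_n)$, and let $X=\sum_nQ_n$. Then $\phi_S(X)=0$, so $X-\phi_S(X)$ is not compact and $d(X)>0$. We show that $X$ nevertheless essentially commutes with $\rho(\mathcal A)$.

Let $f$ be a polynomial with $\|f(S)\|\le1$. The summands $H^2(\sigma_d)$ force $|f|\le1$ on the unit ball of $\ell^2$. For $z^1,\dots,z^{k-1}$ on their spheres, the function $z^k\mapsto f(z^1,\dots,z^k,0)$ is bounded by $1$ on the ball $\|z^k\|^2\le2^{1-k}$. By Cauchy's estimate, its gradient is $O(2^{k/2})$ on the sphere $\|z^k\|^2=2^{-k}$. The Poincaré inequality on that sphere bounds its variance by $C4^{-n-k}$, with $C$ an absolute constant.

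The differences $f(z^1,\dots,z^k,0)-f(z^1,\dots,z^{k-1},0)$ have mean zero in $z^k$, so they are mutually orthogonal in $L^2(m_n)$. Since $Q_nf(S)=f(0)Q_n$, it follows that
$$\|f(S)Q_n-Q_nf(S)\|^2=\|f-f(0)\|_{L^2(m_n)}^2\le C4^{-n}.$$
All the measures are invariant under the coordinatewise action of $\mathbb T^\infty$. Taking Fejér means, we see that the operators $f(S)$ of norm at most one are weak\* dense in the unit ball of $\rho(\mathcal A)$. The commutator estimate therefore holds on this whole ball. Hence $X$ essentially commutes with $\rho(\mathcal A)$, and in particular $\delta_1(X)=0$.

We do not know whether the faithful normal state in (4) is necessary.

Several qualitative cases of Theorem 2.9 were known. When $\mathcal F$ is the unitary group of an abelian von Neumann algebra, the description of the essential commutant is due to Johnson and Parrott [JP72]. For the unilateral shift it is Davidson's theorem [Da77]. This was extended to the ball in [DS97], to strictly pseudoconvex domains in [DEE11], and to essentially normal regular $A$-isometries in [EE15].

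For the unilateral shift, the implication $\delta_1(X)=0\Rightarrow d(X)=0$ is Xia's theorem [Xi09]. Analogues of the theorems of Davidson and Xia for the Schatten classes $\mathcal S_p$, $1\le p<\infty$, were proved in several variables in [DES17], where the compact case was left open.

The gliding hump method of Proposition 2.8 goes back, in this subject, to [JP72] and [Da77]. Infinite products of inner functions close to $1$ are used in [Xi09] and [DES17]. Lemmas 2.5–2.7 allow us to carry out this method without essential normality and without the function theory of a particular domain.

## 3. Compact perturbations on Hardy spaces of function algebras

We adopt the setting of Section 3 of [Pr07]. Let $K$ be a compact metrizable space, let $A\subset C(K)$ be a closed unital subalgebra, and let $m$ be a Borel probability measure on $K$. Let $H^2(m)$ be the closure of $A$ in $L^2(m)$, let $P$ be the projection onto it, and put $H^\infty(m)=H^2(m)\cap L^\infty(m)$. The unimodular elements of $H^\infty(m)$ are called inner.

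For $f\in L^\infty(m)$, the Toeplitz and Hankel operators on $H^2(m)$ are $T_fh=P(fh)$ and $H_fh=(1-P)(fh)$. A spherical multifunction in $A$ is a finite family $f_1,\dots,f_n\in A$ with $\sum_j|f_j|^2=1$ on $K$.

**Theorem 3.1.** *Suppose that the spherical multifunctions in $A$ separate the points of $K$. Then the following hold for every $m$ and every $X\in\mathcal B(H^2(m))$.*

**(1)** *If $\eta$ is the supremum of $\|T_\theta^*XT_\theta-X\|_e$ over all inner functions $\theta$, then*
$$\tfrac12\eta\le\inf_{f\in L^\infty(m)}\|X-T_f\|_e\le2\eta .$$
*Moreover, $\eta=0$ if and only if $X$ is a compact perturbation of a Toeplitz operator.*

**(2)** *$X$ essentially commutes with all $T_g$, $g\in H^\infty(m)$, if and only if it is a compact perturbation of some $T_f$ with $H_f$ compact.*

**(3)** *$X$ essentially commutes with all $T_g$, $g\in L^\infty(m)$, if and only if it is a compact perturbation of some $T_f$ with $H_f$ and $H_{\bar f}$ compact.*

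*Proof.* The spherical multifunctions give a commuting family $\mathcal F$ of finite spherical isometries on the separable space $H^2(m)$. By the Stone–Weierstrass theorem, $\widehat{\mathcal H}=L^2(m)$ and $\mathcal M=\mathcal M'=L^\infty(m)$. Also $\mathcal A\subset H^\infty(m)$, so $\delta_1(X)\le\eta$.

The upper bound in (1) now follows from Theorem 2.9(4). The lower bound follows from the identity $T_\theta^*T_fT_\theta=T_f$. If $\eta=0$, then $d(X)=0$, and $X-\Phi(X)$ is compact by Theorem 2.9(1).

The conditions in (2) and (3) are sufficient, because
$$T_fT_g-T_gT_f=H_{\bar g}^*H_f-H_{\bar f}^*H_g$$
and $H_g=0$ for $g\in H^\infty(m)$. Necessity in (2) is part of Theorem 2.9(4).

For necessity in (3), apply (2) to $X$ and to $X^*$. This gives symbols $f$ and $f_1$ such that $H_f$, $H_{f_1}$ and $T_{\bar f-f_1}$ are compact. By Theorem 2.9(2), multiplication by $\bar f-f_1$ is compact on $L^2(m)$. Hence $H_{\bar f}$ is compact. ∎

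**Example 3.2.** Let $\Omega\subset\mathbb C^n$ be a smoothly bounded strictly pseudoconvex domain, or a bounded symmetric domain in its standard circled realization. Let $K$ be the Shilov boundary of $A(\Omega)$, and let $A=A(\Omega)|_K$. In both cases $A$ contains a separating spherical multifunction; see the examples in Section 3 of [Pr07]. So Theorem 3.1 holds for every Borel probability measure on $K$.

For the usual Hardy spaces, including those of the ball and the polydisc, part (1) is the several-variable version of Xia's theorem asked for in [DES17]. Parts (2) and (3) extend Davidson's theorem to bounded symmetric domains of any rank.

**Example 3.3.** Let $T$ be a regular $A$-isometry on $\mathcal H$ in the sense of [EE15] and [DES17], with minimal normal extension $U$ and scalar spectral measure $\mu$. The unimodular functions in the weak\* closure $H_A^\infty(\mu)$ of $A$ generate $L^\infty(\mu)\cong W^*(U)$, by Corollary 2.5 in [DE11]. They therefore act on $\mathcal H$ as a commuting family of isometries with $\mathcal M=W^*(U)$, and Theorem 2.9(4) applies. Formula (2.4) is valid for every $a\in H^\infty_A(\mu)$. Hence the essential commutant of the analytic Toeplitz operators of $T$ is
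$$\big\{PY|_{\mathcal H}:Y\in W^*(U)',\ (1-P)YP\text{ compact}\big\}+\mathcal K(\mathcal H).$$
No essential normality of $T$ is required, which answers the second question from [DES17].
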